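\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Free}{\textnormal{\textsc{Free}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtcolorbox{graybox}{colback=black!6,colframe=black,boxrule=1pt,arc=0pt}
\newtcolorbox{whitebox}{colback=white,colframe=black,boxrule=1pt,arc=0pt}

\title{Fully Dynamic Matching via Move-to-Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
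We consider the task of maintaining the edges of a $(1-\epsilon)$-approximate maximum matching of an $n$-vertex graph under edge insertions and deletions. Behnezhad and Ghafari [FOCS'24] solved it in amortized update time
\[
\Ot\Big(\sqrt{n^{1+\epsilon}\cdot \ORS_n(\Theta_\epsilon(n))}\Big),
\]
where $\ORS_n(r)$ is the largest number of matchings of size $r$ in an Ordered Ruzsa-Szemer\'edi graph. Assadi, Khanna, and Kiss [SODA'25] made the algorithm recursive and obtained an update time within an arbitrarily small power of $n$ of $\ORS_n(\Theta(n))$.

We give a short proof of both bounds from first principles. Our data structure keeps the edges in one array, samples them according to their age, and moves the edges it returns to the front. It needs no auxiliary graphs and no recursive copies of itself, and its cost is related to $\ORS$ by the pigeonhole principle. Both earlier proofs also import a sublinear-time estimator for matching size. We replace it by a two-line procedure whose running time follows from one identity.
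\end{abstract}

\section{Introduction}

This paper is about approximate maximum matching in \emph{fully dynamic} graphs. An adversary inserts and deletes edges of an $n$-vertex graph $G$, one at a time. After each update we must hold a matching with at least $(1-\epsilon)\mu(G)$ edges, where $\mu(G)$ is the maximum matching size and $\epsilon>0$ is fixed.

\paragraph{Background on Dynamic Matching:} Periodic recomputation gives update time $O(n)$ \cite{GP13}. The best unconditional improvements we know of save only a factor of $n^{o(1)}$ \cite{ABKL23,Liu24}. Behnezhad and Ghafari \cite{BG24} showed that a polynomial saving is possible unless certain extremal graphs can be very dense. Assadi, Khanna, and Kiss \cite{AKK25} strengthened this bound and simplified its combinatorial step. These two papers contain the only earlier proofs that we are aware of.

\subsection{Our Contributions}

\paragraph{Contribution 1: A Simpler Algorithm and Analysis.} The extremal graphs in question are the following.

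\begin{definition}[Ordered Ruzsa-Szemer\'edi Graphs \cite{BG24}]
An \emph{ORS graph} is a union of edge-disjoint matchings $M_1,\dots,M_t$ in which no edge of $M_1\cup\dots\cup M_{a-1}$ joins two vertices of $M_a$, for any $a$. For real $r>0$, let $\ORS_n(r)$ be the largest $t$ possible on $n$ vertices when all the matchings have size $\lceil r\rceil$.
\end{definition}

We reprove the main theorem of \cite{BG24}.

\begin{graybox}
\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, a randomized algorithm maintains the edges of a $(1-\epsilon)$-approximate maximum matching of a general fully dynamic graph in amortized update time
\[
O\Big(\sqrt{n^{1+\epsilon}\cdot\ORS_n(\Theta_\epsilon(n))}\cdot\operatorname{poly}(\log n)\Big).
\]
Both guarantees hold with high probability against an adaptive adversary.
\end{theorem}
\end{graybox}

The proof goes directly to the stronger bound of \cite{AKK25}, in the following form.

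\begin{graybox}
\begin{theorem}\label{thm:strong}
For every fixed integer $k\ge1$, the guarantees of Theorem~\ref{thm:main} can be achieved with amortized update time $\Ot\big(n^{4/k}\cdot\ORS_n(c_\epsilon n/k^2)\big)$, where $c_\epsilon>0$ depends only on $\epsilon$.
\end{theorem}
\end{graybox}

\paragraph{Contribution 2: An Elementary Size Test.} Before searching a subgraph for a large matching, one must check cheaply that such a matching exists. Both \cite{BG24} and \cite{AKK25} do this with Behnezhad's estimator \cite{Beh21}, which rests on the query complexity of random greedy maximal matching. A test with any constant gap is enough, and Section~\ref{sec:test} gives one with a half-page proof.

\subsection{Perspective: What Becomes Simpler}

\paragraph{The data structure.} The algorithm of \cite{BG24} keeps separate graphs of inserted, deleted, and previously found edges. It resets them after a number of updates tuned to the value of $\ORS$. The algorithm of \cite{AKK25} runs copies of itself on its auxiliary graphs, and its analysis tracks the parameters through this recursion. We use one array and one sampling loop, and treat new and old edges alike.

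\paragraph{The link to ORS graphs.} To turn nearly induced matchings into an ORS graph, both papers combine dyadic bucketing, random subsampling, and pruning. The shorter version in \cite{AKK25} also needs a bound on maximum degrees. We only count edges, and place each matching greedily in the bin where it has the fewest conflicts (Lemma~\ref{lem:bins}).

\paragraph{The imported results.} Both papers quote three outside results: the size estimator, approximation boosting, and vertex sparsification. Our test replaces the first. We keep the other two, which are standard, and prove the form we need in Appendix~\ref{app}. Thus we quote nothing beyond textbook facts such as the Chernoff bound.

\subsection{Connections and Recent Developments}

\paragraph{Connection to the Earlier Proofs:} The overall plan is due to \cite{BG24}. It is to match greedily on samples of growing size, keep the matchings found close at hand, and charge slow searches to an ORS graph in reverse chronological order. The use of many time scales is due to \cite{AKK25}, and our age classes can be seen as a flat version of their recursion. Move-to-front is the classical list update rule \cite{ST85}. Claim~\ref{clm:sparse} is the filtering argument of Lattanzi et al.\ \cite{LMSV11}.

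\paragraph{Connection to Sublinear Time Algorithms:} The statement of our test is weaker than the theorem of \cite{Beh21}, so the contribution lies in its proof. The procedure is a memoryless variant of the local simulation of random greedy. The average cost of that simulation was bounded by Yoshida, Yamamoto, and Ito \cite{YYI09}, and recently by a potential function in \cite{DMM26}. Recursive tests with fresh randomness, analyzed through a fractional matching, go back to Kapralov et al.\ \cite{KMNT20}; see also \cite{FHM26}. We have not seen the cost identity \eqref{eq:concave} elsewhere.

\paragraph{The Density of ORS Graphs:} For small fixed $c$, the value $\ORS_n(cn)$ is at least $n^{\Omega(1/\log\log n)}$ \cite{FLN02}, and it is $o(n)$ by a second theorem of \cite{BG24}. Pratt \cite{Pra26} showed that polynomially dense ORS graphs with linear-size matchings would give such Ruzsa-Szemer\'edi graphs as well. We neither use nor revisit these results.

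\section{Our Techniques}

This section is informal, and ignores factors of $n^{O(1/k)}$. Standard reductions leave us with the following task. About once every $n$ updates we are given a vertex set $U$, and we must find $\Omega(n)$ disjoint edges inside it. Thanks to the size test, we may assume that they exist.

\paragraph{Overview of the algorithm:} Whenever an edge is inserted or returned, we write it in a new cell at the front of an array and erase its old cell, if it has one. The \emph{age} of an edge is its distance from the front. To answer a query, we sample equally many cells from each scale of age and match greedily. We raise the number of samples until some scale supplies a large matching.

\paragraph{Why slow queries are rare:} Suppose that it takes $s$ samples to find a matching $M$, and that the edges of $M$ have age about $x$. The vertices of $M$ survived all the smaller samples. Hence they span only about $n\cdot x/s$ edges of age at most $x$.

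Now consider the queries with the same $s$ and $x$ while somewhat fewer than $x$ further cells are written. An edge that is inserted or returned during this period stays too young to be used by them. So their answers are edge-disjoint, and consist of edges that were already present, with age at most $x$, when $M$ was found. Each answer therefore spans only about $n\cdot x/s$ edges of later answers. Such a sequence splits into $x/s$ ORS graphs. Its total cost is
\[
s\cdot (x/s)\cdot\ORS_n(\Theta(n))=x\cdot\ORS_n(\Theta(n)),
\]
which is $\ORS_n(\Theta(n))$ per cell written.

\section{Preliminaries}

A vertex set \emph{spans} an edge if it contains both endpoints. We write $V(M)$ for the vertex set of a matching $M$. Every graph $F$ has a vertex cover of size $2\mu(F)$, namely the vertex set of a maximum matching.

The input graph $G=(V,E)$ starts empty; otherwise we first insert its edges. It receives $\operatorname{poly}(n)$ updates from an \emph{adaptive} adversary, who sees all previous outputs. Amortized update time $\tau$ means that the first $u$ updates take $\Ot(n)+u\tau$ time. We assume that $n$ is large and $\epsilon<1$, and treat quantities that depend only on $\epsilon$ and $k$ as constants. The notation $\Ot$ hides powers of $\log n$, and ``w.h.p.'' means with probability $1-n^{-C}$ for as large a constant $C$ as we wish. Both refer to $n$ even when we work in a smaller graph.

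\paragraph{Tools from prior work:} As in \cite{BG24,AKK25}, it suffices to find matchings in induced subgraphs.

\begin{definition}
Let $1\le r\le\delta N$. An \emph{$(r,\delta)$-oracle} stores a fully dynamic, initially empty graph $H$ on $N$ vertices. Given a vertex set $U$, it returns either a matching of $r$ edges in $H[U]$ or the symbol $\bot$. It may return $\bot$ only if $\mu(H[U])\le\delta N$.
\end{definition}

The next proposition combines boosting \cite{McG05,BKS23} with vertex sparsification \cite{AKL16,Kis22}. It does not involve ORS graphs, and is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:reduction}
For every $\epsilon\in(0,1)$ there is $\delta\in(0,1)$ such that the following holds for all constants $\rho,N_0>0$ and every $\tau=\tau(n)\ge1$. Suppose that for each $N\in[N_0,2n]$ there is an $(r,\delta)$-oracle with $r\ge\rho N$ that w.h.p.\ correctly handles any adaptive sequence of $u$ updates and $q$ queries, with $u,q\le\operatorname{poly}(n)$, in time $(u+qN)\tau$. Then w.h.p.\ a $(1-\epsilon)$-approximate maximum matching of $G$ can be maintained against an adaptive adversary in amortized update time $\Ot(\tau)$.
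\end{proposition}

Removing edges from the matchings of an ORS graph leaves an ORS graph, so $\ORS_n(r)$ is nonincreasing in $r$. We also need to compare different numbers of vertices.

\begin{observation}\label{obs:scale}
If $N\le2n$ and $c>0$, then $\ORS_N(cN)\le10\cdot\ORS_n(cn/10)$.
\end{observation}
\begin{proof}
Take $\lfloor 2n/N\rfloor\ge n/N$ disjoint copies of an extremal graph, merging the copies of each matching. The matchings now have size at least $cn$. Split the at most $2n$ vertices into five parts of size at most $n/2$. Each matching has at least a tenth of its edges inside one of the ten unions of two parts. Some union serves in this way for at least a tenth of the matchings.
\end{proof}

\section{Our Dynamic Algorithm}

We now build the oracle. Section~\ref{sec:test} gives the size test. Section~\ref{sec:alg} describes the data structure and derives the theorems from two lemmas, which are proved in Sections~\ref{sec:correct} and~\ref{sec:time}.

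\subsection{A Static Test for Large Matchings}\label{sec:test}

\begin{lemma}\label{lem:test}
Fix $\delta\in(0,1)$. There is an $\Ot(N)$-time test that, given adjacency queries to an $N$-vertex graph $F$, w.h.p.\ answers ``small'' if $\mu(F)\le\delta N/12$ and ``large'' if $\mu(F)\ge\delta N$.
\end{lemma}

\begin{proof}
We use the following procedure. All its draws are independent, and nothing is remembered between calls.

\begin{whitebox}
\textbf{Algorithm 1:} $\Free(v,t)$
\begin{enumerate}[nosep]
\item For $s=0,\dots,t-1$: draw a uniformly random vertex $w$; if $vw$ is an edge, call $\Free(w,s)$, and if that call returns true, return false.
\item Return true.
\end{enumerate}
\end{whitebox}

Let $f_t(v)$ be the probability that $\Free(v,t)$ returns true. Let $c_t(v)$ be its expected number of draws, including those in recursive calls. Let $A$ be the adjacency matrix of $F$ divided by $N$. A run of $\Free(v,t+1)$ is a run of $\Free(v,t)$ followed, if the result is true, by one more iteration. So $f_0=\one$, $c_0=0$, and, with $\circ$ denoting the entrywise product,
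\begin{equation}\label{eq:rec}
f_t-f_{t+1}=f_t\circ Af_t\ \ge 0,\qquad c_{t+1}-c_t=f_t\circ(\one+Ac_t)\ \ge0 .
\end{equation}

\emph{Cost.} Let $\Delta_t=\langle\one,c_{t+1}-c_t\rangle=\langle f_t,\one+Ac_t\rangle$. By the symmetry of $A$ and by \eqref{eq:rec},
\begin{equation}\label{eq:concave}
\begin{aligned}
\Delta_{t+1}-\Delta_t
&=\langle f_{t+1},A(c_{t+1}-c_t)\rangle-\langle f_t-f_{t+1},\one+Ac_t\rangle\\
&=\langle Af_{t+1},c_{t+1}-c_t\rangle-\langle Af_t,c_{t+1}-c_t\rangle\ \le\ 0 .
\end{aligned}
\end{equation}
Thus $\Delta_t\le\Delta_0=N$ for all $t$, and $\sum_v c_N(v)\le N^2$. For a uniformly random $v$, the call $\Free(v,N)$ therefore makes at most $N$ draws in expectation.

\emph{Accuracy.} Let $y_v=1-f_N(v)$, and give each edge $vw$ the weight $x_{vw}=\frac1N\sum_{t<N}f_t(v)f_t(w)$. By \eqref{eq:rec}, the weights at $v$ add up to $y_v\le1$. Summing over a vertex cover gives $\sum_e x_e\le2\mu(F)$, so $\sum_v y_v\le4\mu(F)$. On the other hand, every edge $vw$ satisfies
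\[
y_v\ \ge\ x_{vw}\ \ge\ (1-y_v)(1-y_w)\ \ge\ 1-y_v-y_w ,
\]
so $y_v+y_w\ge1/2$. Summing over a maximum matching gives $\sum_v y_v\ge\mu(F)/2$.

\emph{The test.} Let $\theta=\delta/12$. A trial runs $\Free(v,N)$ on a random $v$ for at most $N/\theta$ draws, and succeeds if the call returns false within this budget. By Markov's inequality, the success probability lies between $\mu(F)/(2N)-\theta$ and $4\mu(F)/N$. It is at most $4\theta$ if $\mu(F)\le\theta N$, and at least $5\theta$ if $\mu(F)\ge\delta N$. By the Chernoff bound, $O(\log n)$ trials tell these cases apart.
\end{proof}

\subsection{The Move-to-Front Oracle}\label{sec:alg}

Fix $\delta$ and $k$, and let $N_0:=36k^2/\delta\le N\le 2n$. With $C$ a large constant, set
\[
r=\Big\lfloor\frac{\delta N}{36k^2}\Big\rfloor\ge\frac{\delta N}{72k^2},\qquad
B=\lfloor N^{2/k}\rfloor+1,\qquad
\lambda=\Big\lceil\frac{N+C\ln n}{r}\Big\rceil=O(\log n).
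\]
Each edge of $H$ occupies exactly one cell of an array, and the other cells are blank. A balanced search tree maps edges to their cells, and so also answers adjacency queries. When the array consists of cells $1,\dots,\ell$, the \emph{age} of cell $p$, and of the edge in it, is $\ell-p+1$. An age greater than $\ell$ is read as a blank cell.

\begin{whitebox}
\textbf{Algorithm 2:} An $(r,\delta)$-oracle.

\smallskip
\textbf{Insert}$(e)$: append a cell holding $e$.\qquad \textbf{Delete}$(e)$: blank the cell of $e$.

\smallskip
\textbf{Query}$(U)$:
\begin{enumerate}[nosep]
\item Apply Lemma~\ref{lem:test} to $H[U]$, keeping the vertices outside $U$ as isolated vertices. If the answer is ``small'', return $\bot$. Otherwise set $X\gets U$.
\item For each \emph{round} $i=1,\dots,k$, and within it for each $j=1,\dots,k$, set $M\gets\emptyset$ and repeat $\lambda B^i$ times:
\begin{enumerate}[nosep]
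\item Draw an age uniformly from the integers in $[B^{j-1},B^j)$. If that cell holds an edge spanned by $X$, add the edge to $M$ and remove its endpoints from $X$.
\item If $|M|=r$, move the edges of $M$ to the front (blank their cells and append them again) and return $M$.
\end{enumerate}
\item Return $\bot$.
\end{enumerate}

\smallskip
After any operation that leaves more than $N^2$ cells, \emph{compact} the array by removing its blank cells.
\end{whitebox}

Because of compaction, every edge has age at most $N^2<B^k$ when a query begins.

\begin{lemma}[Correctness of Algorithm 2]\label{lem:correct}
W.h.p., every query is answered correctly and no query reaches Step~3.
\end{lemma}

\begin{lemma}[Runtime of Algorithm 2]\label{lem:time}
W.h.p., $u$ updates and $q$ queries take total time $\Ot\big((u+qN)\cdot B^2\cdot\ORS_N(r/2)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}]
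Take $\delta$ from Proposition~\ref{prop:reduction} and let $c=\delta/(1440k^2)$. For $N_0\le N\le2n$ we have $B^2=O(n^{4/k})$ and $r/2\ge10cN$. Observation~\ref{obs:scale} gives $\ORS_N(r/2)\le10\cdot\ORS_n(cn)$. By the two lemmas, Proposition~\ref{prop:reduction} applies with $\tau=\Ot(n^{4/k}\cdot\ORS_n(cn))$. This proves Theorem~\ref{thm:strong}.

For Theorem~\ref{thm:main}, take $k=\lceil8/\epsilon\rceil$. Counting edges shows that $\ORS_n(cn)\le n/c$, so
\[
n^{4/k}\cdot\ORS_n(cn)\ \le\ \sqrt{n^{1+\epsilon}\cdot\ORS_n(cn)/c}.\qedhere
\]
\end{proof}

\subsection{Correctness of Algorithm 2}\label{sec:correct}

Both lemmas rest on the following claim. The end of round $0$ means the start of Step~2.

\begin{claim}\label{clm:sparse}
W.h.p.\ the following holds in every query, for every completed round $i\ge0$ and every $j\in[k]$. At the end of round $i$, the set $X$ spans fewer than $rB^{j-i}$ edges of age less than $B^j$.
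\end{claim}
\begin{proof}
For $i=0$, there are fewer than $B^j$ such edges altogether. Let $i\ge1$ and condition on everything that precedes the query. Imagine that all draws of the query are made in advance. Fix a vertex set that spans $z\ge rB^{j-i}$ edges of age less than $B^j$. Each of these edges lies in an age interval of length at most $B^j$, from which round $i$ draws $\lambda B^i$ times. So the round misses all $z$ edges with probability at most
\[
\exp(-\lambda B^i\cdot z/B^j)\le e^{-\lambda r}\le2^{-N}n^{-C}.
\]
By a union bound, w.h.p.\ every such set spans an edge drawn in round $i$. But at the end of the round, $X$ spans no edge that was drawn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Assume that Claim~\ref{clm:sparse} holds and that all tests meet the guarantee of Lemma~\ref{lem:test}. Then the answers given in Steps 1 and 2 are correct. Suppose that a query reaches Step~3. Each of the $k^2$ pairs $(i,j)$ has removed fewer than $2r$ vertices from $X$. By Claim~\ref{clm:sparse} with $i=j=k$, the final $X$ spans fewer than $r$ edges. Hence $\mu(H[U])\le2k^2r+r\le\delta N/12$, and the query would have ended in Step~1.
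\end{proof}

\subsection{Runtime Analysis of Algorithm 2}\label{sec:time}

ORS graphs enter through the following lemma.

\begin{lemma}\label{lem:bins}
Let $M_1,\dots,M_t$ be edge-disjoint matchings of size $r$ on $N$ vertices, and let $d$ be a positive integer. If each $V(M_a)$ spans at most $dr$ edges of $M_{a+1}\cup\dots\cup M_t$, then $t\le2d\cdot\ORS_N(r/2)$.
\end{lemma}

We first use it to bound the running time.

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Assume that Claim~\ref{clm:sparse} and Lemma~\ref{lem:correct} hold, and write $R=\ORS_N(r/2)\ge1$. The compactions cut the execution into \emph{phases}. Let $\ell^*$ denote the length of the array at the end of a phase. At most $u+qr$ cells are ever appended. A compaction keeps at most $N^2/2$ cells, which is less than half of the array. Summing over the phases gives $\sum\ell^*\le u+qr+\frac12\sum\ell^*$, so $\sum\ell^*\le2(u+qr)$. All work other than the draws in Step~2 therefore takes $\Ot(u+qN)$ time, and it suffices to show that the draws of one phase take $\Ot(\ell^*B^2R)$ time.

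A query has \emph{type} $(i,j)$ if it returns a matching in iteration $(i,j)$ of Step~2. Its draws then take $\Ot(B^i)$ time. Fix a phase and a type, and let $b=B^{j-1}$. Group the queries of this type by the value $g=\lfloor\ell/b\rfloor$, where $\ell$ is the length of the array when the query begins. The returned edges have age at least $b$, so $1\le g\le\ell^*/b$.

Let $M_1,\dots,M_t$ be the answers in group $g$, in chronological order. Each of their edges is taken from a cell $p\le\ell-b+1\le gb$, and such a cell already exists when the first query of the group begins. Within a phase, a cell receives an edge only when it is created. This has two consequences.
\begin{itemize}
\item The matchings are edge-disjoint, because an edge that has been returned can afterwards occupy only cells beyond $gb$.
\item When the query that returns $M_a$ begins, each edge of a later $M_{a'}$ already sits in the cell from which it will be taken. Ages only grow, so its age at that moment is less than $B^j$.
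\end{itemize}
In the query that returns $M_a$, the set $X$ contains $V(M_a)$ at the end of round $i-1$. By Claim~\ref{clm:sparse}, $V(M_a)$ spans fewer than $dr$ edges of age less than $B^j$, where $d=B^{j-i+1}$. The $r$ edges of $M_a$ are among them, so $d>1$, and hence $d$ is an integer. Lemma~\ref{lem:bins} now gives $t\le2dR$. The draws of all queries of this type in the phase therefore take time
\[
\frac{\ell^*}{B^{j-1}}\cdot2B^{j-i+1}R\cdot\Ot(B^i)=\Ot(\ell^*B^2R).
\]
There are only $k^2$ types, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bins}]
Take $2d$ empty bins and process $M_t,M_{t-1},\dots,M_1$ in this order. When we reach $M_a$, some bin contains at most $r/2$ edges spanned by $V(M_a)$. For each of these edges, discard an edge of $M_a$ that touches it. Put $\lceil r/2\rceil$ of the remaining edges of $M_a$ into that bin. Their endpoints span no edge placed there earlier. So each bin, in the order it was filled, is an ORS graph, and it receives at most $\ORS_N(r/2)$ matchings.
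\end{proof}

\appendix
\section{The Standard Reductions}\label{app}

We prove Proposition~\ref{prop:reduction} for completeness. The ideas in this appendix are known.

\subsection{Boosting}

We use McGregor's random layering \cite{McG05} and a parallel depth-first search in the style of \cite{EKMS12}. See \cite{BKS23,MS25,BC25} for related reductions to induced-subgraph oracles.

Let $F$ be a graph on $N/2$ vertices. Its \emph{double cover} has vertices $v',v''$ for each vertex $v$, and edges $v'w''$ and $w'v''$ for each edge $vw$. For disjoint vertex sets $S$ and $T$, the set $S'\cup T''$ induces a copy of $F[S,T]$, the graph of edges between $S$ and $T$. To \emph{query $(S,T)$} means to give $S'\cup T''$ to an oracle for the double cover.

\begin{lemma}\label{lem:boost}
For every fixed $\eta\in(0,1)$ there is $\delta\in(0,1)$ such that the following holds. Given an $(r,\delta)$-oracle for the double cover of $F$ with $r=\Omega(N)$, one can w.h.p.\ find a matching of size at least $\mu(F)-\eta N$ using $O(\log n)$ queries and $\Ot(N)$ further time.
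\end{lemma}

\begin{proof}
Let $L=\lceil1/\eta\rceil$, $\alpha=\eta(2L)^{-2L}/2$, $\beta=\alpha/(8L^2)$, and $\delta=\alpha\beta/8$. We start from $M=\emptyset$ and repeat the following iteration. A vertex is \emph{exposed} if $M$ does not match it.

Give each vertex an independent uniform label in $[2L]$, and mark it unvisited. Start an \emph{active} path at each exposed vertex of label $1$. The last vertex of an active path is its \emph{head}. Repeat the following as long as there is a label $i$ for which the set $S$ of heads with label $i$ has size at least $\beta N$. Let $T$ be the set of unvisited vertices of label $i+1$ that are exposed or have a mate of label $i+2$, and query $(S,T)$.
\begin{itemize}
\item If a matching is returned, then for each of its edges $vw$ with $v\in S$, mark $w$ visited and append it to the path of $v$. If $w$ is exposed, the path is \emph{finished} and no longer active. Otherwise append the mate of $w$ as well.
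\item If $\bot$ is returned, each vertex of $S$ \emph{dies}. Remove it from its path, together with its mate if it has one.
\end{itemize}
Finally, augment $M$ along the finished paths. Let $P$ be their number.

A vertex joins a path at most once. So the paths are disjoint, at most $N/r$ queries return a matching, and at most $1/\beta$ return $\bot$. Heads have odd labels, so fewer than $L\beta N$ paths are active at the end. Let $Z$ consist of the vertices of the finished and still active paths, together with a minimum vertex cover of $F[S,T]$ for each query that returned $\bot$. Then
\[
|Z|\le2L(P+L\beta N)+2\delta N/\beta=2LP+\alpha N/2.
\]

Consider $M$ as it was before augmenting. Call an augmenting path $v_1v_2\cdots$ \emph{tidy} if each $v_i$ has label $i$. We claim that $Z$ meets every tidy path. Suppose that one avoids $Z$. Then $v_1$ has died. Whenever some $v_i$ has died, $v_{i+1}$ was not in $T$ at that query, since the edge $v_iv_{i+1}$ is not covered by $Z$. So $v_{i+1}$ had been visited. As it is not in $Z$, it has been removed from its path. This means that it has a mate, necessarily $v_{i+2}$, which has died. By induction the last vertex of the path has a mate, a contradiction.

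If $|M|<\mu(F)-\eta N$, the symmetric difference with a maximum matching contains more than $\eta N$ disjoint augmenting paths. At least $\eta N/2$ of them have at most $2L$ vertices, so in expectation at least $\alpha N$ are tidy. Hence $\mathbf{E}|Z|\ge\alpha N$ and $\mathbf{E}[P]\ge\alpha N/(4L)$.

Suppose that, from any given start, $M$ is still this small with probability $p$ after $\lceil4L/\alpha\rceil$ iterations. Then its expected growth over these iterations is at least $pN$. Since $|M|\le N/4$, we get $p\le1/4$. So $O(\log n)$ iterations suffice w.h.p.
\end{proof}

The lemma also applies to an oracle that is correct only w.h.p. In the analysis, replace its wrong answers by correct ones; w.h.p.\ this changes nothing.

\subsection{Vertex Sparsification}

We contract vertices at random \cite{AKL16}. As in \cite{Kis22}, a union bound over all matchings takes care of the adaptive adversary.

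\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\xi=\epsilon/10$ and $K=\lceil2^{1+3/\xi}\rceil$. Take $\delta$ from Lemma~\ref{lem:boost} with $\eta=\xi/(2K)$.

\emph{Step 1: The contracted graphs.} Consider each \emph{scale} $m=1,2,4,\dots$ up to $2n$. If $Km<n$, choose $\Theta(\log n)$ independent uniformly random maps $h:V\to[Km]$. Otherwise use only the identity map on $V$. Let $G_h$ be the simple graph with edges $h(v)h(w)$ for $vw\in E$ with $h(v)\ne h(w)$. We store the preimages of each edge, so any matching of $G_h$ lifts to a matching of $G$ of the same size. We run an oracle on the double cover of each $G_h$, which has $N\le2\min(Km,n)$ vertices. An update to $G$ causes at most two updates to each oracle. If $N<N_0$, we use no oracle and find maximum matchings of $G_h$ in constant time.

Fix a scale with $Km<n$ and a set of at most $m$ disjoint pairs of vertices. Reveal $h$ on their endpoints one by one. Each value repeats an earlier one with conditional probability at most $2/K$. So there are $\xi m$ or more repeats with probability at most $2^{2m}(2/K)^{\xi m}\le2^{-m}$. There are at most $n^{2m}$ such sets of pairs, so w.h.p.\ each of them has fewer than $\xi m$ repeats under some chosen map. The pairs without a repeat are mapped to disjoint pairs. Consequently, for every graph $G$ on $V$ and every scale $m$, some map $h$ of that scale satisfies $\mu(G_h)\ge\min(\mu(G),m)-\xi m$.

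\emph{Step 2: Recomputing the matching.} Write $\mu=\mu(G)$. For $m=1,2,4,\dots$, apply Lemma~\ref{lem:boost} to every $G_h$ of scale $m$, and lift the largest matching found. W.h.p.\ its size $s$ satisfies
\[
\min(\mu,m)-2\xi m\le s\le\mu.
\]
Stop at the first scale with $s<m/2$ and output that matching. This happens at the latest when $m>n$. At that scale $\mu<m$. If $m=1$ then $\mu=0$, and otherwise the previous scale shows that $\mu\ge m/4$. In both cases $s\ge(1-8\xi)\mu$. The values of $N$ over all queries made add up to $\Ot(\mu+1)$, and the remaining work is also $\Ot(\mu+1)$.

\emph{Step 3: Waiting.} We recompute after $\lfloor\xi s\rfloor+1$ more updates, and until then only drop deleted edges from the output. Meanwhile the output has at least $(1-9\xi)\mu$ edges and the optimum is at most $(1+\xi)\mu$. The ratio is at least $1-\epsilon$.

Consider the first $u$ updates. Each recomputation but the last is followed by $\Omega(\mu+1)$ updates, and the last has $\mu\le u$. So the values $\mu+1$ add up to $O(u)$. Including the choice of the maps, the total time is $\Ot(n+u\tau)$.
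\end{proof}

\end{document}
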